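\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand\Z{{\mathbb Z}}
\newcommand\Fp{{\mathbb F}_p}
\newcommand\A{{\mathcal A}}
\newcommand\M{{\mathcal M}}
\newcommand\R{{\mathcal R}}
\newcommand\C{{\mathcal C}}
\newcommand\OO{{\mathcal O}}
\newcommand\wC{{\widetilde C}}
\newcommand\Ker{{\mathsf{Ker}}}
\newcommand\dimh{{\dim_{\mathcal H}}}

\begin{document}

\title{Hausdorff dimension of finitely generated self-similar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$, we determine the Hausdorff dimensions of the
topologically finitely generated, closed, self-similar groups of
$p$-adic tree automorphisms. They fill the interval $[0,1)$, and each
value is attained by a branch group. The largest value attainable with
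$d$ generators is $1-(p-1)/(p^d-1)$. The values attained by infinite,
topologically finitely generated, finitely constrained groups are
exactly the elements of $\Z[1/p]\cap(0,1)$. Finally, we construct a
finite automaton generating a group of $p$-adic automorphisms whose
closure has transcendental Hausdorff dimension.
\end{abstract}

\maketitle

\section{Introduction}

The closure of the first Grigorchuk group has Hausdorff dimension $5/8$
in the automorphism group of the binary tree~\cite{grigorchuk:jibg}.
This closure is both self-similar and topologically finitely generated.
Grigorchuk asked which numbers occur as dimensions of closed self-similar
groups and, in particular, whether they are all
rational~\cite[Problem~7.1]{grigorchuk:unsolved}. On a general tree,
irrational values arise from ratios of logarithms, as they do for the
Hanoi group~\cite{sunic} and for the groups
in~\cite{farina-g}. This cannot happen in the group $\A(p)$ of $p$-adic
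automorphisms, $p$ a prime, and \v Suni\'c raised the question again in
that setting~\cite{sunic}. He proved that infinite, finitely constrained
subgroups of $\A(p)$ have positive rational dimension. He also
constructed, for $d\geq3$, finitely constrained groups with $d$
topological generators and dimension $1-t/p^d$, where $t=p$ for odd $p$
and $t=3$ for $p=2$.

Each of the two properties has since been understood separately.
Topologically finitely generated subgroups of $\A(p)$ can have any
dimension in $[0,1]$, by a theorem of Ab\'ert and Vir\'ag~\cite{abert-v};
explicit constructions are given in~\cite{siegenthaler,farina-g-u}.
Fari\~na-Asategui~\cite{farina} proved that closed self-similar
subgroups can also have any dimension in $[0,1]$, and that the regular
branch ones account for $\Z[1/p]\cap(0,1]$. His groups are not
topologically finitely generated. He showed that dimension 1 is
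impossible in the presence of both properties, and asked what becomes of
these spectra under finite generation~\cite[Question~3]{farina}. As far
as we know, all values computed so far for such subgroups of $\A(p)$ are
rational.

We show that 1 is the only value that is lost. Every $\alpha\in[0,1)$ is
the dimension of a topologically finitely generated, closed,
self-similar branch group (Theorem~\ref{spectrum}). We also find the
largest dimension possible with $d$ generators. It is
$1-(p-1)/(p^d-1)$ (Theorem~\ref{bound}), the value that Petschick and
Rajeev computed for the generalized Basilica groups~\cite{petschick-r}.
It follows that our examples use the least possible number of
generators, up to an additive absolute constant.

For finitely constrained groups, we replace the values $1-t/p^d$ by the
complete list. Every element of $\Z[1/p]\cap(0,1)$ is attained by a
topologically finitely generated group of this kind
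(Theorem~\ref{constrained}). Together, these results answer the question
of Fari\~na-Asategui in $\A(p)$ for branch, weakly regular branch, and
regular branch groups.

There are only countably many finite automata, so Theorem~\ref{spectrum}
leaves open the possibility that automaton groups always have rational
dimension. We show that they do not. For each $p$, there is an automaton
group in $\A(p)$ whose closure has transcendental dimension
(Theorem~\ref{automaton}). Either result gives a negative answer to
\cite[Question~1]{farina-g}, which asks whether the generating function
of the numbers $s_n$ in Section~\ref{s:generators} must be rational for
topologically finitely generated self-similar groups.

Several tools are borrowed. The filtration of portraits by weight is
Kaloujnine's~\cite{kaloujnine}, and groups are built layer by layer
in~\cite{farina}. Packing infinitely many automorphisms along a ray into
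one generator is the usual spinal device, applied to dimension
in~\cite{siegenthaler,farina-g-u}. The constraints in
Section~\ref{s:constrained}, which couple neighboring subtrees, are
modeled on the groups in~\cite{sunic}. Section~\ref{s:automata} uses an
algebra that goes back to Shearer~\cite{shearer}, and encodes an ideal
in a subalgebra of a free algebra in the spirit of
Umirbaev~\cite{umirbaev}.

\section{Self-similar groups}

Let $X=\{0,\dots,p-1\}$, identified with $\Fp$, and let $X^*$ be the
tree of words over $X$. Automorphisms act on the left, and the section
$g_u$ is defined by $g(uv)=g(u)g_u(v)$. The group $\A(p)$ consists of
the automorphisms $g$ for which there is a function $P(g):X^*\to\Fp$,
the \emph{portrait} of $g$, with
\[ g(va)=g(v)\,(a+P(g)(v)),\qquad v\in X^*,\ a\in X. \]
We write $[F]$ for the automorphism with portrait $F$. Let $C_n$ be the
space of functions $X^n\to\Fp$. Portraits are the elements of
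$\widehat C=\prod_nC_n$, and the component $F^{(n)}\in C_n$ is the
\emph{label} at level $n$. With $F_u(v)=F(uv)$, we have $P(g_u)=P(g)_u$
and
\begin{equation}\label{cocycle}
 P(gh)=P(g)\circ h+P(h).
\end{equation}
Let $V$ be a closed subspace of $\widehat C$ and
$[V]=\{[F]\mid F\in V\}$. If $V\circ g=V$, then $[V]g=[V+P(g)]$. If this
holds for all $g\in[V]$, then $[V]$ is a closed subgroup.

A group $G\leq\A(p)$ is \emph{self-similar} if it is closed under taking
sections. It is an \emph{automaton group} if it is generated by a finite
set closed under taking sections. It is \emph{self-replicating} if, in
addition to being self-similar, it contains for all $g\in G$ and
$u\in X^*$ an element that fixes $u$ and has section $g$ there. It is
\emph{finitely constrained} if, for some $s$, it consists of all
automorphisms whose sections act on $X^s$ as elements of a prescribed
group. The \emph{rigid stabilizer} of level $n$ is the subgroup
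generated by the elements supported below a single vertex of that level.
A spherically transitive group is a \emph{branch} group if all these
subgroups have finite index. A spherically transitive, self-similar
group is \emph{weakly regular branch} if it has a nontrivial subgroup
$K$ that contains, below each vertex of level 1, a copy of $K$ acting
trivially elsewhere.

Denote by $G_n$ the stabilizer of level $n$, and by
$M_n(G)\cong G_n/G_{n+1}$ the space of level $n$ labels of its elements.
For closed $G$, the formula of Barnea and Shalev~\cite{barnea-s} reads
\[ \dimh(G)=\liminf_{n\to\infty}\frac{p-1}{p^n}\log_p[G:G_n]. \]
If $G$ is self-similar, then $\dim M_{n+1}(G)\leq p\dim M_n(G)$, so that
\begin{equation}\label{dim}
 \dimh(G)=\lim_{n\to\infty}p^{-n}\dim M_n(G).
\end{equation}
Recall that a pro-$p$ group $G$ is topologically finitely generated if
and only if its Frattini subgroup $\Phi(G)$ is open.

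We multiply portraits by concatenation,
$(FF')(w)=\sum_{w=uv}F(u)F'(v)$. Let $\delta_u\in C_{|u|}$ be the
indicator function of $u$. Define $\xi_e\in C_1$ by $\xi_e(a)=a^e$, for
$0\leq e<p$, and put $o=\xi_0$ (the constant 1) and $\xi=\xi_1$. The
\emph{monomials} $\xi_{e_1}\cdots\xi_{e_n}$ are the functions
$x_1^{e_1}\cdots x_n^{e_n}$, and they form a basis of $C_n$. The
\emph{weight} of such a monomial is $\sum e_ip^{i-1}$. Let $C_n(a)$ be
the span of the monomials of weight less than $a$. An element of $\A(p)$
adds to each variable a function of the preceding ones, and therefore
\begin{equation}\label{triangular}
 f\circ g-f\in C_n(a-1),\qquad f\in C_n(a),\ g\in\A(p).
\end{equation}

\section{Branch groups of prescribed dimension}

\begin{theorem}\label{spectrum}
There is an absolute constant $c$ with the following property. For every
prime $p$ and every $\alpha\in[0,1)$, there is a closed, self-similar,
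branch group $G\leq\A(p)$ with $\dimh(G)=\alpha$ that is topologically
generated by at most $\log_p\frac1{1-\alpha}+c$ elements. If $\alpha>0$,
then $G$ is weakly regular branch.
\end{theorem}

We will construct two groups of dimension $\alpha$, one inside the
other, such that all first level sections of the larger lie in the
smaller. Every group between them is then self-similar, and the gap will
be wide enough to hold a finitely generated one. The proof is divided
into four lemmas.

Identify the boundary of the tree with $\Z_p$ by $x=\sum x_ip^{i-1}$,
and regard labels as functions on $\Z_p$. Then $C_n(a)=C(a)$ does not
depend on $n$, as long as $a\leq p^n$. Let $\tau(x)=x+1$. Since $C_n$ is
isomorphic to $\Fp[T]/(T-1)^{p^n}$ as a $\tau$-module, the spaces $C(a)$
are its only submodules, and $(\tau-1)C(a)=C(a-1)$.

Let $\wC_n$ be the module of functions $\Z/p^n\Z\to\Z_p$. Put
$\beta(a)=\lceil\log_pa\rceil$, and let $\wC(a)$ be the full preimage of
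$C(a)$ in $\wC_{\beta(a)}$. For $f\in\wC_n$, define
\[ T_n(f):x\mapsto x+p^nf(x). \]
The map $T_n$ is a continuous homomorphism, and
$\tau^{-1}T_n(f)\tau=T_n(f\circ\tau)$. Call a sequence of integers
$\mathbf a=(a_n)_{n\geq0}$ \emph{admissible} if $1\leq a_n\leq p^n$ and
$p^{\beta(a_n)}\leq a_{n+1}$. For such a sequence, let $Z(\mathbf a)$ be
the set of maps
\[ x\mapsto x+\sum_{n\geq0}p^nf_n(x),\qquad f_n\in\wC(a_n). \]

\begin{lemma}\label{l:Z}
(a) $Z(\mathbf a)$ is a closed subgroup of $\A(p)$ and
$M_n(Z(\mathbf a))=C(a_n)$.

(b) Let $\mathbf b$ be admissible, $a_0=1$, and $a_n=pb_{n-1}$ for
$n\geq1$. Then $\mathbf a$ is admissible and all first level sections of
elements of $Z(\mathbf a)$ lie in $Z(\mathbf b)$.
\end{lemma}
\begin{proof}
(a) Modulo $p^{n+1}$, the sum $F=\sum p^if_i$ depends only on $x$ modulo
$p^n$, so $Z(\mathbf a)\subseteq\A(p)$. The set $Z(\mathbf a)$ is
compact. It is closed under composition, since each $\wC(a)$ is
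$\A(p)$-invariant. Thus it is a closed subgroup. If $F$ is divisible by
$p^n$, $n\geq1$, then $p^{-n}\sum_{i<n}p^if_i$ lies in
$\wC_{\beta(a_{n-1})}\subseteq\wC(a_n)$. Hence the label $p^{-n}F$ modulo
$p$ lies in $C(a_n)$. All such labels occur.

(b) Admissibility is immediate. The section at $i\in X$ has the form
\[ y\mapsto y+\text{const}+\sum_{n\geq1}p^{n-1}f_n(i+py), \]
and the function $y\mapsto f_n(i+py)$ lies in $\wC(b_{n-1})$.
\end{proof}

List the words $0^{4^j}1u$, where $j\geq0$ and $u\in\{0,1\}^{4^j}$, in
order of length as $\omega_0,\omega_1,\dots$. None is a prefix of
another, and $|\omega_i|=O(\log i)$. Choose an absolute constant $\kappa$
with $3|\omega_i|<\kappa+\lfloor i/2\rfloor$ for all $i$. Put
\[ m=\left\lceil\log_p\tfrac1{1-\alpha}\right\rceil+\kappa+2,\qquad
 k_n=\kappa+\lfloor(n-m)/2\rfloor,\qquad w_n=\omega_{n-m}\quad(n\geq m). \]

\begin{lemma}\label{l:sequence}
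There is an admissible sequence $\mathbf b$ such that

(a) $b_n=p^n$ for $n<m$;

(b) for $n\geq m$, we have $b_n<pb_{n-1}$, and $p^{k_n}$ divides both
numbers;

(c) $b_n/p^n$ tends to $\alpha$, and $b_{3s}\geq p^s$ for all $s$.
\end{lemma}
\begin{proof}
Let $\gamma_n=p^{k_n-n}$, so that
$\sum_{n\geq m}\gamma_n\leq3p^{\kappa-m}\leq1-\alpha$. For $n\geq m$, let
$c_n$ be the least multiple of $p^{k_n}$ with
$c_n/p^n\geq\alpha+\sum_{i>n}\gamma_i$. Then
$c_n/p^n<\alpha+\sum_{i\geq n}\gamma_i$. Thus $c_m<p^m$, $c_{n+1}<pc_n$,
and $c_n/p^n\to\alpha$. Define $b_n$ by (a) for $n<m$, and by
\[ b_n=\max\{c_n,\ p^{\beta(b_{n-1})}\} \]
for $n\geq m$. The sequence is admissible and satisfies (b), because
$p^{\beta(b)}<pb$, $c_n\geq p^{k_n}$, and $k_{n+1}\leq k_n+1$.

If $b_n\neq c_n$ for all large $n$, then $b_n$ is eventually constant,
which contradicts $b_n\geq p^{k_n}$. So the non-increasing sequence
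$b_n/p^n$ tends to $\alpha$. Finally, $b_{3s}\geq b_s=p^s$ for $s<m$, and
$k_{3s}\geq s$ for $s\geq m$.
\end{proof}

Define $\mathbf a$ from $\mathbf b$ as in Lemma~\ref{l:Z}(b). Then
$Z(\mathbf b)\leq Z(\mathbf a)$. For $n\geq m$, choose $f_n\in\wC(a_n)$
supported below $w_n$ whose reduction modulo $p$ is not in $C(a_n-1)$.
This is possible because $p^{|w_n|}$ divides $a_n$: lift the pointwise
product of $\delta_{w_n}$ and the monomial of weight $a_n-p^{|w_n|}$.
The automorphisms $g_n=T_n(f_n)$ have disjoint supports. Put
\[ g=\prod_{n\geq m}g_n,\qquad
 G=\overline{\langle\,g,\ T_n(\delta_{0^n})\mid 0\leq n<m\,\rangle}
 \leq Z(\mathbf a). \]
Note that $\tau$ is the generator with $n=0$.

\begin{lemma}\label{l:generate}
The group $G$ contains $Z(\mathbf b)$, as well as $g_n^p$ for all
$n\geq m$.
\end{lemma}
\begin{proof}
The set $I_n=\{f\in\wC_n\mid T_n(f)\in G\}$ is a $\Z_p[\tau]$-module. We
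show by induction that $I_n\supseteq\wC(b_n)$. By Lemma~\ref{l:Z}(a),
this gives $Z(\mathbf b)\leq G$. The claim is clear for $n<m$.

Let $n\geq m$ and $\beta=\beta(a_n)=\beta(b_{n-1})+1$. Since
$I_{n-1}\supseteq p\wC_{\beta-1}$, we have $I_n\supseteq\wC_{\beta-1}$.
Put $t=3|w_n|<k_n\leq n$. As $b_t\geq p^{|w_n|}$, the element
$r=T_t(\delta_{w_n})$ is in $G$ by induction. It is supported below
$w_n$, where it acts as $\tau^{p^t}$. Therefore
\[ r^{-1}grg^{-1}=T_n(f),\qquad f=(\tau^{p^t}-1)f_n. \]
Modulo $p$, the function $f=(\tau-1)^{p^t}f_n$ generates the module
$C(a_n-p^t)$. By Lemma~\ref{l:sequence}(b) and admissibility,
$a_n-p^t>b_n\geq p^{\beta-1}$. Hence
$f\notin\wC_{\beta-1}+p\wC_\beta$.

The module $\wC_\beta/\wC_{\beta-1}$ is isomorphic to the discrete
valuation ring $\Z_p[\zeta]$, where $\zeta$ is a primitive $p^\beta$-th
root of unity, so its submodules form a chain. It follows that
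$I_n\supseteq p\wC_\beta$. Thus $I_n$ contains $pf_n$ and the full
preimage of $C(a_n-p^t)$ in $\wC_\beta$, which includes $\wC(b_n)$.
\end{proof}

\begin{lemma}\label{l:branch}
$G$ is a branch group.
\end{lemma}
\begin{proof}
The group is spherically transitive, since it contains $\tau$. It
suffices to show that the rigid stabilizer $R$ of level $s=4^j+1$,
$j\geq1$, has finite index. Let $h$ be the product of those $g_n$ for
which $w_n$ begins with $0^s$. Then $h$ agrees with $g$ below $0^s$ and
is trivial elsewhere, so it normalizes $R$. We prove that $R$ has finite
index in $\widehat G=\overline{\langle G,h\rangle}$.

Since $4^{j+1}\geq3s+1$, the element $h$ is supported below the vertex
$0^{3s+1}$. This vertex is moved by $r=T_{3s}(\delta_{0^s})\in R$. Every
conjugate of $h$ is supported below a single vertex of level $3s+1$, and
so commutes with $h$ or with $r^{-1}hr$. These two elements are equal
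modulo $R$. Also, $h^p\in R$ by Lemma~\ref{l:generate}. Thus the closed
normal subgroup generated by $h$ in $\widehat G/R$ is elementary
abelian.

The quotient by this subgroup is topologically generated by $gh^{-1}$
and the $T_n(\delta_{0^n})$, $n<m$. For some $N\geq s$, they all lie in
the group of $p$-adic automorphisms $x\mapsto x+f(x)$ with $f\in\wC_N$.
In that group $T_{3N}(\wC_N)$ has finite index, and
$T_{3N}(\wC_N)\leq R$. So $\widehat G/R$ is a topologically finitely
generated pro-$p$ group with an open elementary abelian subgroup, and it
is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
The group $G$ has $m+1$ topological generators, and
$Z(\mathbf b)\leq G\leq Z(\mathbf a)$. By Lemma~\ref{l:Z} it is
self-similar and $b_n\leq\dim M_n(G)\leq pb_{n-1}$, whence
$\dimh(G)=\alpha$. It is a branch group by Lemma~\ref{l:branch}. If
$\alpha\geq p^{-k}$, then $b_n\geq p^{n-k}$. In that case the maps
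$x\mapsto x+\sum_{n\geq k}p^nf_n(x)$, with $f_n\in\wC_{n-k}$, form a
subgroup $K\leq Z(\mathbf b)$ that contains a copy of itself below each
vertex of level 1.
\end{proof}

\section{Number of generators}\label{s:generators}

\begin{theorem}\label{bound}
If a closed self-similar group $G\leq\A(p)$ is topologically generated
by $d\geq1$ elements, then
\[ \dimh(G)\leq1-\frac{p-1}{p^d-1}. \]
The bound is attained for all $p$ and $d$.
\end{theorem}

We may assume that $G$ is nontrivial, so that $[G:G_1]=p$. Following
\cite{petschick-r,farina}, consider the nonnegative integers
$s_n=p\dim M_{n-1}(G)-\dim M_n(G)$. By~\eqref{dim},
\begin{equation}\label{series}
 \dimh(G)=1-\sum_{n\geq1}s_np^{-n}.
\end{equation}
The image of $G_1$ in $(G/G_n)^p$, under the map that lists the first
level sections, has index $p^{t_n}$, where $t_n=s_1+\dots+s_n$. For
$n=kd+j$, with $0\leq j<d$, put
\[ t_n^*=k(p-1),\qquad A_n=(\Z/p^{k+1}\Z)^j\oplus(\Z/p^k\Z)^{d-j}. \]

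\begin{lemma}\label{l:abelian}
If $G/G_n$ maps onto $A_n$, then $t_n\geq t_n^*$. If equality holds,
then $G/G_{n+1}$ maps onto $A_{n+1}$.
\end{lemma}
\begin{proof}
Write $A=A_n$. The decomposition into sections gives a homomorphism
$G/G_{n+1}\to A\wr\Z/p\Z$. Let $E$ be its image, and let $B$ be the
intersection of $E$ with the base group. The base group is $A\otimes R$,
where $R$ is the group ring of $\Z/p\Z$ over $\Z_p$, and the index of
$B$ in it is at most $p^{t_n}$. Let $\nu\in R$ be the sum of the group
elements. Then $\Delta=\nu(A\otimes R)$ is the diagonal, and
$\OO=R/\nu R$ is a discrete valuation ring with
$|\OO/p\OO|=p^{p-1}$.

The group $E$ is generated by an element $\gamma\notin B$ and $d-1$
elements of $B$. As an $R$-module, $B$ is generated by these $d-1$
elements and $\gamma^p\in\Delta$. So the image of $B$ in $A\otimes\OO$
has $d-1$ generators. Since $A\otimes\OO$ maps onto $(\OO/p^k\OO)^d$,
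there is a surjective $R$-linear map
$\lambda:A\otimes R\to\OO/p^k\OO$ that vanishes on $B$. This proves
$t_n\geq t_n^*$.

Assume equality, so that $B=\Ker(\lambda)\supseteq\Delta$. If $k=0$,
then $E=A\wr\Z/p\Z$, whose abelianization is $A_{n+1}$. Let $k\geq1$.
The finite $\OO$-module $B/\Delta$ has $d-1$ generators, so it does not
contain the $d$-dimensional socle of $A\otimes\OO$. But $\lambda$ kills
the socle of each cyclic summand $\OO b$, where $b$ is a standard
generator of $A$, unless $b$ has order $p^k$ and $\lambda(b)$ is a unit.
Thus such a $b$ exists. Write $A=\langle b\rangle\oplus A'$.

Lift $\lambda$ to an $R$-linear map
$\tilde\lambda:A\otimes R\to R/p^kR$. It maps $Rb$ isomorphically onto
$R/p^kR$. Hence $\Ker(\tilde\lambda)\cong A'\otimes R$ and
$B=\langle\nu b\rangle\oplus\Ker(\tilde\lambda)$. The commutator
subgroup of $E$ is $(\gamma-1)B$, and
\[ B/(\gamma-1)B\cong\Z/p^k\Z\oplus A'. \]
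The component of $\gamma^p$ in $A'\otimes R$ is fixed by $\gamma$. So it
has the form $\nu a'$, and its image in $A'$ is $pa'$. Replacing
$\gamma$ by $\gamma-a'$ in the abelianization of $E$, we see that the
latter is $Y\oplus A'$, with $|Y|=p^{k+1}$. It has $d$ generators and
$A'$ needs $d-1$, so $Y$ is cyclic. Thus the abelianization is
$A_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $s_n^*=t_n^*-t_{n-1}^*$, which is $p-1$ when $d$ divides $n$ and 0
otherwise. Suppose that the sequences $(s_i)$ and $(s_i^*)$ first differ
at $n$. Induction from $A_0=0$, using Lemma~\ref{l:abelian}, gives
$s_n\geq s_n^*+1$. Since $\sum_{i>n}s_i^*p^{-i}\leq p^{-n}$, we have in
all cases
\[ \sum s_ip^{-i}\geq\sum s_i^*p^{-i}=\frac{p-1}{p^d-1}, \]
and the bound follows from~\eqref{series}.

For $d=1$, the bound is attained by $\overline{\langle\tau\rangle}$. For
$d\geq2$, the $d$-th Basilica group of the $p$-adic odometer is a
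self-similar subgroup of $\A(p)$ with $d$ generators. Its closure has
dimension $p(p^{d-1}-1)/(p^d-1)$, by \cite[Theorem~1.7]{petschick-r}.
\end{proof}

\begin{corollary}
The dimensions of the topologically finitely generated, closed,
self-similar subgroups of $\A(p)$ form the interval $[0,1)$. The same
holds for the branch groups among them, while the weakly regular branch
groups give $(0,1)$. The least number of generators needed for dimension
$\alpha$ lies between $\log_p\frac1{1-\alpha}$ and
$\log_p\frac1{1-\alpha}+c$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{spectrum} and~\ref{bound}. A weakly regular branch
group has positive dimension, since $M_n(K)\neq0$ implies
$\dim M_{n+i}(K)\geq p^i$.
\end{proof}

\section{Finitely constrained groups}\label{s:constrained}

\begin{theorem}\label{constrained}
The dimensions of the infinite, topologically finitely generated,
finitely constrained subgroups of $\A(p)$ are exactly the elements of
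$\Z[1/p]\cap(0,1)$. Each is attained by a self-replicating group that is
the closure of an automaton group.
\end{theorem}

An infinite, finitely constrained subgroup of $\A(p)$ has positive
dimension in $\Z[1/p]$, by \cite[Proposition~6 and Theorem~4]{sunic},
and Theorem~\ref{bound} excludes the value 1. For the converse, fix
$\alpha\in\Z[1/p]\cap(0,1)$. We first construct a group $H$ of dimension
slightly larger than $\alpha$. We then impose constraints that yield
finite generation and remove exactly the excess.

\subsection{The ambient group}

Let $k\geq1$ be the least integer with $\alpha p^k\geq1$. We write
$\alpha=j/p^l$ and choose a monomial $e\in C_l$ as follows. If
$\alpha\neq p^{-k}$, take $j$ prime to $p$ and let $e$ have weight $j$.
If $\alpha=p^{-k}$, take $j=p^2$, $l=k+2$, and let $e$ have weight
$j-1$. Let $E\leq C_l$ be the span of the $j$ monomials of weight at
most $j$ other than $e$. In both cases $k\leq l$, and
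\begin{equation}\label{weights}
\begin{minipage}{0.8\textwidth}
$E$ contains every monomial whose weight is at most $j$ and is either 1
or divisible by $p$.
\end{minipage}
\end{equation}

For $t<l$, let $B_t\leq C_t$ be the span of the monomials of weight at
most $\alpha p^t$, which we call \emph{basic}. The elements $[y]$, for
$y$ basic, generate the finite group
$\bar H=[B_0\times\dots\times B_{l-1}]$. By~\eqref{triangular}, this
group preserves $E$ and fixes $e$ modulo $E$. In the second case we also
use that the variable $x_3$, of weight $p^2$, changes only by an element
of $B_2$, whose weights are at most $p<p^2-1$.

Let $Q$ be the quotient of $E$ by the span of the elements
\begin{equation}\label{relations}
\begin{aligned}
 &f\circ h-f&&(f\in E,\ h\in\bar H),\\
 &e\circ[y]-e&&(y\in B_t\text{ basic},\ \xi_{p-1}^{\,l-t}y\in E).
\end{aligned}
\end{equation}
The coefficient of the heaviest monomial of $E$ vanishes on all of them.
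This follows from~\eqref{triangular}, except for the second line in the
first case. There $t\geq1$, because $\xi_{p-1}^{\,l}\notin E$. So $[y]$
lowers an exponent of $e$ other than the first, while the monomial of
weight $j-1$ differs from $e$ only in the first exponent. Thus
$c=\dim Q\geq1$. Fix a basis of $Q$.

Choose $i\in\{1,\dots,p-1\}$ congruent to $c$ modulo $p-1$. There are
integers $m_0,\dots,m_c\geq0$ with
\begin{equation}\label{kraft}
 p^{-m_0}+\dots+p^{-m_c}=i+1.
\end{equation}
Indeed, start with $i+1$ terms equal to 1, and split a term into $p$
equal parts $(c-i)/(p-1)$ times. Put
\[ q=l+2,\qquad \ell_s=(s+2)(q+k)\quad(0\leq s\leq c),\qquad
 L=(c+3)(q+k), \]
\[ D=C_{L-l}E\oplus\operatorname{span}\{\xi_so^{L-l-1}e\mid0\leq s\leq i\}
 \leq C_L, \]
and
\[ B_n=C_{n-l}E\oplus\Fp\,o^{n-l}e\quad(l\leq n<L),\qquad
 B_n=C_{n-L}D\quad(n\geq L). \]
First level sections take $B_{n+1}$ into $B_n$, and
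$oB_n\subseteq B_{n+1}$. The sections of an element of
$H=[\prod B_n]$ act on $X^l$ through $\bar H$. Hence $H$ preserves every
$B_n$, and it is a finitely constrained group.

For $2l+2\leq n\leq L$, define a linear map $\Sigma:B_n\to Q$ by sending
$\delta_vf$, $f\in E$, to the class of $f$, and the monomials
$\xi_so^{n-l-1}e$ to 0. Let $\lambda_1,\dots,\lambda_c$ be the
coordinates of $\Sigma$ on $D$, and let $\lambda_0$ be the coefficient
of $\xi_io^{L-l-1}e$. Choose $d_0,\dots,d_c\in D$ dual to these
functionals, and put
\[ D^-=\bigcap_s\Ker(\lambda_s),\qquad
 Y=\{o^t\mid t<L-l\}\cup\{o^{L-l}y\mid y\text{ basic}\}. \]

\begin{lemma}\label{l:radical}
The maps $\Sigma$ and $\lambda_0$ are $H$-invariant. The $H$-module
$D^-$ is generated by the elements $d\circ[\eta]-d$, for $d\in D$ and
$\eta\in Y$.
\end{lemma}
\begin{proof}
Invariance is clear for $\lambda_0$, and for $\Sigma$ on $C_{n-l}E$. It
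remains to show that $\Sigma(f\circ[\eta]-f)=0$, where
$f=\xi_so^{n-l-1}e$ and $\eta\in B_t$ is a monomial with $t<n$. If
$t<n-l$, then $[\eta]$ preserves the span of the monomials
$\xi_{s'}o^{n-l-1}e$, $s'\leq s$, and we are done. Otherwise
$\eta=\eta'y$, with $\eta'\in C_{n-l}$ and $y$ basic. The map
$h\mapsto e\circ h-e$ induces a homomorphism $\chi:\bar H\to Q$, and
\[ \Sigma(f\circ[\eta]-f)=
 \Bigl(\sum_{v\in X^{n-l}}v_1^s\,\eta'(v)\Bigr)\chi([y]). \]
The sum vanishes unless all exponents of $\eta'$ after the first are
$p-1$. In that case $\eta\neq o^{t-l}e$, since $t\geq l+2$. So the last
$l$ factors of $\eta$ form a monomial $\xi_{p-1}\cdots\xi_{p-1}y$ in
$E$, and $\chi([y])=0$.

The module generated by the given elements is therefore contained in
$D^-$. It contains $\xi_so^{L-l-1}e$ for $s<i$, as well as
$(\delta_v-\delta_{v'})f$ and $\delta_v(f\circ h-f)$ for $f\in E$ and
$h\in\bar H$. In particular it contains $o^{L-l}e$. For $y$ as
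in~\eqref{relations}, apply $[\xi_{p-1}^{\,L-l}y]-1$ to $o^{L-l}e$. The
result is $\pm\delta_v(e\circ[y]-e)$, modulo the preceding elements.
Together these elements span $D^-$.
\end{proof}

\subsection{The constraints}

For $0\leq s\leq c$ and $g\in H$, let
\[ \Lambda_s(g)=\sum_{|u|=m_s}\lambda_s\bigl(P(g_u)^{(L)}\bigr), \]
and let $\mu_s(g)$ be the first coordinate of
$\Sigma(P(g)^{(\ell_s)})$. By~\eqref{cocycle} and
Lemma~\ref{l:radical}, these are homomorphisms $H\to\Fp$. For
$|z|\geq k$, let $z^+$ be obtained from $z$ by adding 1 to its $k$-th
letter from the end. Since $B_n$ consists of constants for $n<k$, the
map $z\mapsto z^+$ commutes with $H$. Therefore the elements $g\in H$
that satisfy the equations
\begin{equation}\label{ties}
 \Lambda_s(g_z)=\mu_s(g_{z^+}),\qquad0\leq s\leq c,\quad|z|\geq k,
\end{equation}
form a finitely constrained group $G$.

Call $|z|+m_s+L$ the \emph{level} of the equation indexed by $(s,z)$.
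Its left side involves only the label at this level, and its right side
a label at a smaller level. Adding a multiple of $\delta_{z0^{m_s}}d_s$
to the portrait changes this left side arbitrarily, and changes no
other left side. So the equations can be solved level by level, each by
a correction supported below its vertex $z$. Fix $e_1\in E$ whose class
in $Q$ has first coordinate 1. A label $\delta_{z0\dots0}e_1$ at level
$|z|+\ell_s$ contributes 1 to $\mu_s(g_z)$.

\begin{lemma}\label{l:replicating}
The group $G$ is self-replicating and $\dimh(G)=\alpha$.
\end{lemma}
\begin{proof}
For large $n$, the space $M_n(G)$ is cut out of $B_n$ by the independent
left sides of the equations of level $n$. By~\eqref{kraft},
\[ \dim M_n(G)=p^{n-L}\Bigl(jp^{L-l}+i+1-\sum_sp^{-m_s}\Bigr)=\alpha p^n. \]

Let $g\in G$ and $a\in X$. The element $[oP(g)]\in H_1$ has section $g$
at $a$. We modify it outside the subtree at $a$. If $z\in X^k$ begins
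with $a$, then $z^+$ does not, and we satisfy the equation $(s,z)$ by
correcting the label at level $k+\ell_s$ below $z^+$. The other
equations with $z$ below $a$ hold because $g\in G$. We solve the
remaining ones level by level, which affects only levels $k+L$ and
greater, outside the subtree at $a$. The result is an element of $G_1$
with section $g$ at $a$. Iteration handles all vertices.
\end{proof}

\begin{lemma}\label{l:frattini}
For all large $n$, $M_n(\Phi(G))=M_n(G)$.
\end{lemma}
\begin{proof}
Suppose that a label $\theta\in C_{t-l}E$, $t\geq l+2$, does not depend
on one of the two variables that precede the last $l$. Then
$[\theta]\in G$. Indeed, $\lambda_0$ vanishes on $C_{L-l}E$ and $\Sigma$
sums over both variables, so both sides of~\eqref{ties} vanish. In
particular, $[o^t]\in G$ for these $t$, and the same is trivially true
for smaller $t$.

Fix $s$, a function $f\in C_{m_s}(D^-+\Fp d_s)$, and a label $\eta$ that
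is either $o^t$, with $t<m_s$, or an element of $o^{m_s}Y$. Put
\[ \rho=o^q(o-\xi)o^{k-1}\eta,\qquad w=0^{q+k},\qquad N=q+k+m_s+L. \]
By~\eqref{weights} and $p^{l-k}\leq j$, the preceding observation
applies to $\delta_u\rho$ for every $u$. So $[\delta_u\rho]\in G$. The
element $r=[\rho]$ fixes level $q+k$, has section $[\eta]$ at $w$, and
has trivial section at $w^+$.

We claim that there is $b\in G$ whose labels at levels $0,\dots,N$ are
supported below $w^+$, except for a summand $\delta_wf$ at level $N$.
Among the levels less than $k+L$, use only one nonzero label, a multiple
of $\delta_{w^+0\dots0}e_1$ at level $q+k+\ell_s$. Choose it so that
$\mu_s(b_{w^+})=\Lambda_s([f])$. Now solve the equations level by level.
If $|z|<q+2k$, the right side of the equation $(s',z)$ involves the
level $|z|+\ell_{s'}<k+L$. Since the $\ell_{s'}$ are $q+k$ apart, it
vanishes unless $(s',z)=(s,w)$. We solve this equation, of level $N$, by
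$\delta_wf$, which contributes to no other left side. If
$|z|\geq q+2k$, then $z$ and $z^+$ have the same first $q+k$ letters. So,
up to level $N$, further corrections are needed only below $w^+$. This
proves the claim.

It follows that $r^{-1}brb^{-1}$ lies in $G_N$ and has label
$\delta_w(f\circ[\eta]-f)$ at level $N$. Given $u$, replace $r$ by
$[\delta_u\rho]$, and $b$ by an element of $G$ that fixes $u$ and has
section $b$ there. The commutator is then moved below $u$. Conjugating
by the elements $[o^t]$, we find that $M_n(\Phi(G))$ contains
\[ \delta_v(f\circ[\eta]-f),\qquad\text{for all }v\in X^{n-m_s-L}, \]
whenever $n\geq N$.

The choices $\eta=o^t$, $t<m_s$, give all
$\delta_v(\delta_u-\delta_{u'})d_s$ with $u,u'\in X^{m_s}$. The choices
$\eta\in o^{m_s}Y$, as $s$ varies, give the generators of $D^-$ from
Lemma~\ref{l:radical} below every vertex of level $n-L$. Since $G$ is
self-replicating and acts on $X^L$ as $H$ does, we obtain all of
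$C_{n-L}D^-$. These two families span $M_n(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constrained}]
By Lemma~\ref{l:frattini}, $G_n\leq\Phi(G)$ for large $n$, so $G$ is
topologically finitely generated. In view of
Lemma~\ref{l:replicating}, it remains to find an automaton. Take such an
$n$, at least as large as the size of the patterns defining $G$, and a
transversal of $G_n$ in $G$. For $g$ in the transversal, define $\hat g$
recursively. It acts on $X$ as $g$ does, and its section at $a$ is
$\hat h$, where $h$ represents $g_a$. By induction on the level,
$\hat g$ agrees with $g$ on $X^n$. So the elements $\hat g$ lie in $G$
and generate it modulo $\Phi(G)$. They form a finite set closed under
taking sections.
\end{proof}

\section{Automaton groups}\label{s:automata}

\begin{theorem}\label{automaton}
For every prime $p$, there is an automaton group in $\A(p)$ whose
closure has transcendental Hausdorff dimension.
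\end{theorem}

The dimension will be, up to a rational factor, a value of the Hilbert
series of a graded module. We describe the module first.

\subsection{A graded module}

Consider the free associative algebra over $\Fp$ on $z_1,z_2,z_3,z_4$,
graded by giving these letters the degrees $1,1,3,1$. For a word $\pi$,
let $\partial_\pi$ be the linear map that deletes the prefix $\pi$ and
kills the words that do not begin with it.

\begin{lemma}\label{l:module}
There is a finite set $\C$ of homogeneous elements of positive degree,
generating a unital subalgebra $\R$, such that the graded space
\[ \M=\R+z_1\R+z_2\R+z_3\R+z_4\R \]
is invariant under all $\partial_\pi$, and its Hilbert series
$h_\M(t)=\sum\dim(\M_j)\,t^j$ takes a transcendental value at
$t=p^{-10}$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal of $\Fp\langle z_1,z_2,z_3\rangle$ generated by
\begin{equation}\label{shearer}
 z_1z_3-z_3z_1,\qquad z_2z_3-z_1z_2z_1,\qquad z_2^2z_1.
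\end{equation}
The rewriting rules $z_1z_3\to z_3z_1$ and $z_2z_3\to z_1z_2z_1$
terminate and have no overlaps. So the monoid that they define has
normal forms
\[ z_3^iz_1^{n_0}z_2z_1^{n_1}\cdots z_2z_1^{n_r}. \]
For $r\geq1$, right multiplication by $z_3$ adds 1 to $n_{r-1}$ and
$n_r$. Left multiplication by a letter keeps $n_1,\dots,n_r$ as the last
$r$ exponents. Hence the monoid ideal generated by $z_2^2z_1$ consists
of the normal forms with $n_s<n_{s+1}$ for some $s\geq1$. The remaining
forms, those with $n_1\geq\dots\geq n_r$, give a basis of the quotient
by $I$. If $z_1,z_2,z_3$ are given the weights $2,2,4$, this quotient
has Hilbert series
\[ \phi(t)=\frac1{(1-t^2)(1-t^4)}\prod_{n\geq1}\frac1{1-t^{2n}}. \]
By Nesterenko's theorem~\cite{nesterenko}, the normalized Eisenstein
series $E_2$, $E_4$, $E_6$ take algebraically independent values at
every algebraic $q$ with $0<|q|<1$. Since
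$1728q\prod(1-q^n)^{24}=E_4^3-E_6^2$, the number $\phi(p^{-10})$ is
transcendental.

Encode a word $w=y_1\cdots y_n$ in $z_1,z_2,z_3$ as
$\hat w=z_4y_1z_4\cdots y_nz_4$, and extend linearly. Let $\C$ consist
of $z_4z_i$ and $z_iz_4$, for $i\leq3$, and the encodings of the three
elements in~\eqref{shearer}.

Every word splits uniquely into maximal segments in which $z_4$
alternates with other letters. Call $z_4$ the spacer. Consider the span
of the products of successive maximal segments in which the first
segment is arbitrary and each later one is as follows. It is arbitrary
if exactly one of its ends is a spacer, it lies in $\hat I$ if both ends
are spacers, and otherwise it is not allowed. This span contains 1 and
the letters, and is stable under right multiplication by $\C$. It is
contained in $\M$, since every allowed later segment is in $\R$, and a
first segment is in $\R$ or in some $z_i\R$. So it equals $\M$. It is
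visibly invariant under each $\partial_{z_i}$.

Put $\nu=2t^2+t^4$. The segments from a spacer to a non-spacer, or the
other way round, have series $\epsilon=\nu/(1-\nu)$. The space $\hat I$
has series $\theta=t((1-\nu)^{-1}-\phi)$. The first segments that end in
a spacer or a non-spacer have series $f_1=(t+\nu)/(1-\nu)$ and
$f_2=(\nu/t+\nu)/(1-\nu)$, respectively. A segment begins with a spacer
exactly when the preceding one ends with a spacer. Therefore
\[ h_\M=1+\begin{pmatrix}f_1&f_2\end{pmatrix}
 \begin{pmatrix}1-\theta&-\epsilon\\-\epsilon&1\end{pmatrix}^{-1}
 \begin{pmatrix}1\\1\end{pmatrix}
 =1+f_2+\frac{(1+\epsilon)(f_1+\epsilon f_2)}{1-\theta-\epsilon^2}. \]
At $t=p^{-10}$, the number $\theta$ is transcendental, while
$\epsilon,f_1,f_2$ are positive rationals.
\end{proof}

\subsection{The automaton}

Embed the free algebra in $\widehat C$ by
\[ z_i\mapsto o^{10\deg(z_i)-4-i}\,\xi\,o^{3+i}. \]
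An element of degree $j$ becomes a label at level $10j$. Each block
$z_i$ begins with $o$, and has a single $\xi$ in position $4+i$ from the
end. For homogeneous $m$ of positive degree, let $U_m$ be the portrait
obtained from $(\sum_{n\geq0}o^n)m$ by replacing the initial $o$ of $m$
with $\xi$. Note that $U_mm'=U_{mm'}$.

Let $W\leq\A(p)$ be the group of automorphisms whose labels do not
depend on their last four variables. Thus $g\in W$ adds to $x_n$ a
function of $x_1,\dots,x_{n-5}$. Put $N=\widehat Co^9$.

\begin{lemma}\label{l:substitute}
Let $g\in W$, $F\in\widehat C$, and $m\in\M_j$, $j\geq1$. Modulo
$N\M_{<j}$,
\[ (Fm)\circ g\equiv(F\circ g)m,\qquad U_m\circ g\equiv U_m+P(g)m. \]
\end{lemma}
\begin{proof}
First let $m$ be any word. In $(Fm)\circ g$, the variable carried by the
$\xi$ of each block is replaced by its image under $g$. Undo these
replacements one block at a time, from the last to the first, ending
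with $(F\circ g)m$. The change in the variable of a block does not
depend on the last nine variables of that block, and neither do the
factors to its left. So the difference at this step is
$F^\pi\,\partial_\pi m$, where $\pi$ is the prefix of $m$ that ends with
the block, and $F^\pi\in N$ depends only on $F$, $g$, and $\pi$. By
linearity, the total difference for $m\in\M_j$ is
$\sum_{\pi\neq1}F^\pi\,\partial_\pi m\in N\M_{<j}$.

The argument for $U_m$ is the same. Each term has an additional factor
$x_{n+1}$, in the initial position of the first block, and it becomes
$x_{n+1}+P(g)^{(n)}$.
\end{proof}

Call a label \emph{short} if it is a label of an element of $W$ at a
level at most 30. Let $S^0$ be the span of $N$ and the short labels. A
\emph{measure} is a function $\mu:X^*\to\Fp$ with
$\mu(v)=\sum_a\mu(va)$. The point masses span a dense subspace of the
space of measures. In this section $v^+$ is obtained from $v$ by adding
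1 to its fifth letter from the end. Put
\[ b_\mu=\sum_{|v|\geq5}\mu(v)\,\delta_{v^+}\,\xi\,o^8,\qquad
 S=S^0+\{b_\mu\mid\mu\text{ a measure}\}. \]
Since $W$ commutes with $v\mapsto v^+$, we have
$b_\mu\circ g\equiv b_{\mu\circ g}$ modulo $N$, for $g\in W$. Thus $S^0$
and $S$ are $W$-invariant. Both are closed under taking sections. By
Lemma~\ref{l:substitute}, the closed subspaces
\[ V_J^0=S^0\M_{\leq J},\qquad V_J=S\M_{\leq J} \]
are $W$-invariant, so $[V_J^0]$ and $[V_J]$ are subgroups of $W$.

Every monomial that occurs in $Nm$ or in $b_\mu m$, for a word $m$, ends
in $o^8m$. The word $m$ can be read off from the right, and the
preceding factor distinguishes $Nm$ from $b_\mu m$. Hence
\begin{equation}\label{direct}
\begin{minipage}{0.8\textwidth}
the spaces $Nm$ and $\{b_\mu m\}$, for all words $m$, involve pairwise
disjoint sets of monomials.
\end{minipage}
\end{equation}
A nonzero measure is nonzero on all large levels. Consequently, an
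element of $V_3$ with only finitely many nonzero labels lies in $V_3^0$.

Let $V$ be the closed span of all $V_J$ and all $U_m$ with $m\in\R$
homogeneous of positive degree. Then $V\R\subseteq V$, and
Lemma~\ref{l:substitute} shows that $[V]$ is a subgroup of $W$. It is
self-similar, because for $a\in X$ and $m\in\M$ homogeneous of positive
degree,
\[ (Fm)_a=F_am+F(\emptyset)m_a,\qquad (U_m)_a=U_m+a\,m_a,\qquad
 m_a\in S^0\M. \]

Let $b=\sum_{i\geq0}\delta_{0^i10^4}\,\xi\,o^8$, which corresponds to
the point mass at $000\dots$. Consider the finitely many automorphisms
\[ [U_c],\qquad[fm],\qquad[bm], \]
where $c\in\C$, $f$ is a short label, and $m\in\M_{\leq3}$ is
homogeneous. The portrait of any section of one of them is its own
portrait or 0, plus a portrait supported on a bounded number of initial
levels. So they have finitely many sections in all, and these generate
an automaton group. Let $G\leq[V]$ be its closure.

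\begin{lemma}\label{l:base}
$G$ contains $[V_3]$.
\end{lemma}
\begin{proof}
We first show, by induction on $n$, that $[f]\in G$ for all
$f\in V_3^0\cap C_n$. The inductive hypothesis implies that $G$ contains
every element of $[V_3^0]$ with nonzero labels only at levels less than
$n$. It suffices to treat $f=\delta_vo^9m$, with $|v|=i+5$, $i\geq0$,
and $m\in\M_{\leq3}$ homogeneous.

The label $o^i\xi o^4$ is short or equal to $o^{i-5}z_1$. So
$r=[o^i\xi o^4]$, which adds $x_{i+1}$ to $x_{i+6}$, is in $G$ by
induction. The element $\beta=[bm]$ is the product of the elements
$\beta_j=[\delta_{0^j10^4}\,\xi\,o^8m]$, which are supported below the
vertices $0^j1$. The automorphism $r$ preserves these subtrees. It is
trivial on those with $j>i$, and below $0^i1$ it adds 1 to $x_{i+6}$.
Therefore
\[ r^{-1}\beta r\beta^{-1}=\gamma\cdot[\delta_{0^i10^4}\,o^9m], \]
where $\gamma$ is the commutator of $r$ and $\prod_{j<i}\beta_j$. The
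equality shows that $\gamma\in[V_3]$. Since $\gamma$ has nonzero labels
only at levels less than $n$, it lies in $[V_3^0]$, and hence in $G$. So
$[\delta_{0^i10^4}\,o^9m]\in G$. Conjugation by the elements $[o^t]$,
$t<|v|$, gives $[f]\in G$. Thus $[V_3^0]\leq G$.

In particular, $G$ contains all coordinatewise translations.
Conjugating $[bm]$ by them and correcting by $[V_3^0]$, we obtain
$[b_\mu m]\in G$ for every point mass $\mu$. For $g\in G\cap[V_3]$, left
multiplication by $[b_\mu m]$ adds $b_{\mu\circ g}m$ to $P(g)$, modulo
$V_3^0$. So the closed set $P(G\cap[V_3])$ is stable under adding any
element of $V_3^0$ and any $b_\mu m$ with $\mu$ a point mass. It is
therefore all of $V_3$.
\end{proof}

\begin{lemma}\label{l:append}
$G$ contains $[V_J]$ for all $J$.
\end{lemma}
\begin{proof}
Let $J>3$ and assume that $[V_{J-1}]\leq G$. Since
$\M_J=\sum_{c\in\C}\M_{J-\deg c}\,c$, the space $V_J$ is the sum of the
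$W$-invariant spaces
\[ V(c)=V_{J-1}+S\M_{J-\deg c}\,c,\qquad c\in\C,\ \deg c\leq J. \]
As $[V'][V'']=[V'+V'']$ for $W$-invariant subspaces of $P(W)$, it
suffices to show that $[V(c)]\leq G$.

Let $u=[U_c]$ and $h=[F]$, with $F\in S\M_{J-\deg c}\subseteq V_{J-1}$.
Apply~\eqref{cocycle} to $(uhu^{-1})u=uh$. By
Lemma~\ref{l:substitute},
\[ P(uhu^{-1})\circ u=U_c\circ h+F-U_c\equiv Fc\pmod{V_{J-1}}. \]
Composition with $u$ permutes the cosets of $V_{J-1}$ in $V(c)$. As $F$
varies, we obtain an element of $G$ with portrait in each of these
cosets. Left multiplication by $[V_{J-1}]$ fills the cosets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{automaton}]
We have $[V_J]\leq G\leq[V]$ for all $J$. So $\log_p[G:G_n]$ lies
between the dimensions of the restrictions of $\sum_JV_J$ and of $V$ to
the levels less than $n$. The restriction of $N+\{b_\mu\}$ to these
levels has dimension
\[ \frac{p^{n-9}}{p-1}+p^{n-10}+O(1)=\frac{(2p-1)p^{n-10}}{p-1}+O(1). \]
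Since $\dim\M_j\leq4^j$, the short labels, the portraits $U_m$, and the
error terms contribute only $O(4^{n/10})$ in total. By~\eqref{direct},
\[ \log_p[G:G_n]=\frac{2p-1}{p-1}\sum_{j\leq n/10}
 \dim(\M_j)\,p^{n-10j-10}+O(4^{n/10}). \]
Therefore
\[ \dimh(G)=(2p-1)\,p^{-10}\,h_\M(p^{-10}), \]
which is transcendental by Lemma~\ref{l:module}.
\end{proof}

\section{Further questions}

The construction in Theorem~\ref{spectrum} depends on the sections of
$G$ lying in a smaller group, so it does not give self-replicating
examples. We do not know whether every $\alpha\in[0,1)$ is attained by a
topologically finitely generated, self-replicating group. In particular,
the part of \cite[Question~3]{farina} that concerns super strongly
fractal groups remains open, and we have not treated trees whose degree
is a proper prime power. We also do not know the exact set of dimensions
for a fixed number of generators, or the exact set realized by automaton
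groups.

\begin{thebibliography}{99}

\bibitem{abert-v}
M.~Ab\'ert and B.~Vir\'ag, \emph{Dimension and randomness in groups
acting on rooted trees}, J. Amer. Math. Soc. \textbf{18} (2005),
157--192.

\bibitem{barnea-s}
Y.~Barnea and A.~Shalev, \emph{Hausdorff dimension, pro-$p$ groups, and
Kac-Moody algebras}, Trans. Amer. Math. Soc. \textbf{349} (1997),
5073--5091.

\bibitem{farina}
J.~Fari\~na-Asategui, \emph{Restricted Hausdorff spectra of $q$-adic
automorphisms}, arXiv:2308.16508.

\bibitem{farina-g-u}
J.~Fari\~na-Asategui, O.~Garaialde Oca\~na, and J.~Uria-Albizuri,
\emph{On finitely generated Hausdorff spectra of groups acting on rooted
trees}, arXiv:2504.11948.

\bibitem{farina-g}
J.~Fari\~na-Asategui and M.~E. Garciarena, \emph{The Hausdorff dimension
of the generalized Brunner-Sidki-Vieira groups}, arXiv:2403.16876.

\bibitem{grigorchuk:jibg}
R.~I. Grigorchuk, \emph{Just infinite branch groups}, New horizons in
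pro-$p$ groups, Progr. Math. 184, Birkh\"auser, 2000, 121--179.

\bibitem{grigorchuk:unsolved}
R.~I. Grigorchuk, \emph{Solved and unsolved problems around one group},
Infinite groups: geometric, combinatorial and dynamical aspects, Progr.
Math. 248, Birkh\"auser, 2005, 117--218.

\bibitem{kaloujnine}
L.~Kaloujnine, \emph{La structure des $p$-groupes de Sylow des groupes
sym\'etriques finis}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{65}
(1948), 239--276.

\bibitem{nesterenko}
Yu.~V. Nesterenko, \emph{Modular functions and transcendence questions},
Sb. Math. \textbf{187} (1996), 1319--1348.

\bibitem{petschick-r}
J.~M. Petschick and K.~Rajeev, \emph{On the Basilica operation},
arXiv:2103.05452.

\bibitem{shearer}
J.~B. Shearer, \emph{A graded algebra with a non-rational Hilbert
series}, J. Algebra \textbf{62} (1980), 228--231.

\bibitem{siegenthaler}
O.~Siegenthaler, \emph{Hausdorff dimension of some groups acting on the
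binary tree}, J. Group Theory \textbf{11} (2008), 555--567.

\bibitem{sunic}
Z.~\v Suni\'c, \emph{Hausdorff dimension in a family of self-similar
groups}, Geom. Dedicata \textbf{124} (2007), 213--236;
arXiv:math/0608488.

\bibitem{umirbaev}
U.~U. Umirbaev, \emph{Some algorithmic questions concerning associative
algebras}, Algebra and Logic \textbf{32} (1993), 244--255.

\end{thebibliography}

\end{document}
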